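# A short self-contained proof of the two-term expansion for the path length of split trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Munsonius proved that the expected internal path length of a random split tree is $\mu^{-1}n\log n+c_pn+o(n)$ when the splitter has a density and has mass near 1. Broutin and Holmgren proved this for every non-lattice splitter. We prove the general statement in three short steps, using no earlier result on split trees and no renewal theorem. The main observation is that the first differences of the mean satisfy an exact recurrence to which a maximum principle applies. The lattice case, the Wiener index and the joint limit law follow with little extra work.

## 1. Introduction

### The model and the theorem

We use Devroye's split trees [3]. Fix integers $b\ge2$, $s\ge1$, $0\le s_0\le s$ and $s_1\ge 0$ with $bs_1\le s+1-s_0$. Each node $u$ of the infinite $b$-ary tree carries an independent copy $\mathcal V^u$ of a random probability vector $\mathcal V=(V_1,\dots,V_b)$.

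Let $N_u$ be the number of balls in the subtree of $u$, starting from $N_\varnothing=n$ at the root. If $N_u\le s$, then $u$ keeps all these balls. Otherwise it keeps $s_0$ balls and gives $s_1$ to each child. Each remaining ball goes independently to child $i$ with probability $V_i^u$. The *internal path length* is the sum of the depths of the balls:
$$P_n=\sum_{u\ne\varnothing}N_u .$$

The *splitter* $V$ is a uniformly chosen coordinate of $\mathcal V$. We always assume $\mathbb P(0<V<1)>0$. Let $Z\in(0,1]$ be the size-biased splitter, defined by
$$\mathbb E f(Z)=b\,\mathbb E[Vf(V);\,V>0],$$
and put $X=-\log Z$. Then
$$\rho:=\mathbb EZ=b\,\mathbb EV^2\in(0,1),\qquad \mathbb E[1/Z]\le b,\qquad \mu:=\mathbb EX=-b\,\mathbb E[V\log V]\in(0,\infty).$$
We call $X$ *non-lattice* if there is no $d>0$ such that $X\in d\mathbb Z$ almost surely.

**Theorem 1.** *If $X$ is non-lattice, in particular if $V$ has a Lebesgue density, then there is a constant $c_p$ such that*
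$$\mathbb EP_n=\frac1\mu\, n\log n+c_p\,n+o(n).$$

### Previous proofs

This expansion is the hypothesis under which Neininger and Rüschendorf [10] proved a limit law for $P_n$. I know of three earlier routes to it.

* **Munsonius** [8, Theorem 1.1] assumes that $V$ has a density and that $\mathbb P(V>x)>0$ for all $x<1$. Building on work of Bruhn and Rösler, he represents the mean by a stopped Markov chain and compares the chain with renewal processes. A coupling and local binomial estimates then show that its hitting distributions converge in total variation.
* **Broutin and Holmgren** [2, Theorem 3.1] prove Theorem 1 as stated, together with a lattice version. They cut the tree into a top part and a fringe. They treat the top by asymptotics of the renewal function and the fringe by overshoot estimates, and then let the cutoff grow.
* **Holmgren, Ischebeck and Janson** [6, Theorem 2.1] find the asymptotic mean of additive functionals with tolls $O(n^{1-\delta})$. This gives Theorem 1 after subtracting $\mu^{-1}n\log n$. They use renewal theory, a coupling with purely multinomial subtree sizes, and bounds on the effect of adding balls.

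### What is new

The contribution is the proof, which is given in full in Section 2. It uses only the recurrence at the root.

1. Differencing the recurrence gives $\mathbb EP_{n+1}-\mathbb EP_n=\mu^{-1}\log n+O(1)$.
2. The centred mean is therefore Lipschitz. This lets us replace a subtree size by $nV$, once, which gives an ordinary renewal equation.
3. The solution of this equation is already known to be bounded and Lipschitz. Its convergence then follows by expanding a square.

There are no stopping times, total variation estimates, cutoffs, overshoots or large deviation bounds. The tools are Jensen's inequality, Fubini's theorem, dominated convergence, and the description of the closed subgroups of $\mathbb R$.

Size-biasing and the logarithmic scale are standard in this subject [2, 3, 8]. Step 3 proves an easy special case of the key renewal theorem. Its outline follows Feller [4, Section XI.2], and the use of squared increments is familiar from proofs of Choquet–Deny theorems (see, for example, [11]).

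## 2. Proof of Theorem 1

Let $a_n=\mathbb EP_n$. A node passes all its balls to a single child with probability at most $\rho$. Hence $a_n\le n/(1-\rho)+b\max_{k<n}a_k$, and every $a_n$ is finite.

For $n>s$ put $m=n-s_0-bs_1$, and define the mixed binomial variables
$$I_n=s_1+\operatorname{Bin}(m,V),\qquad J_n=s_1+\operatorname{Bin}(m,Z).$$
Both take values in $\{0,\dots,n\}$. We have $a_n=0$ for $n\le s$, and splitting at the root gives
$$a_n=n-s_0+b\,\mathbb Ea_{I_n}\qquad(n>s).\tag{1}$$

Write $\Delta f_n=f_{n+1}-f_n$, and set
$$g_n=a_n-\mu^{-1}\log n!,\qquad h_n=\Delta g_n=\Delta a_n-\mu^{-1}\log(n+1).$$
Since $\log n!=n\log n-n+O(\log n)$, it suffices to show that $g_n/n$ converges.

### Step 1. The sequence $h_n$ is bounded

Passing from $I_n$ to $I_{n+1}$ adds one trial, which succeeds with probability $V$. So for every sequence $f$ and every $n>s$,
$$b\,\mathbb Ef_{I_{n+1}}-b\,\mathbb Ef_{I_n}=b\,\mathbb E[V\Delta f_{I_n}]=\mathbb E\,\Delta f_{J_n}.\tag{2}$$
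Thus (1) gives the exact recurrence $\Delta a_n=1+\mathbb E\,\Delta a_{J_n}$. As $\mu=-\mathbb E\log Z$, this can be written
$$h_n-\mathbb Eh_{J_n}=\mu^{-1}\,\mathbb E\log Y,\qquad\text{where } Y=\frac{J_n+1}{(n+1)Z}.$$

Condition on $Z$, and use the binomial mean and the identity $\mathbb E\frac1{1+\operatorname{Bin}(m,z)}=\frac{1-(1-z)^{m+1}}{(m+1)z}$. This gives
$$\mathbb EY\le\frac{m+b(s_1+1)}{n+1}=1+O(1/n),\qquad \mathbb E[1/Y]\le\frac{n+1}{m+1}=1+O(1/n).$$
Since $1-1/Y\le\log Y\le Y-1$, there is a constant $C$ such that
$$|h_n-\mathbb Eh_{J_n}|\le C/n\qquad(n>s).\tag{3}$$

By Jensen's inequality,
$$\mathbb E\frac1{J_n+1}-\frac1{n+1}\ \ge\ \frac1{\rho n+s_1+1}-\frac1{n+1}\ \sim\ \frac{\rho^{-1}-1}{n}.$$
Choose $K$ with $K(\rho^{-1}-1)>C$, and let $v_n=|h_n|+K/(n+1)$. The last two displays show that, for all $n$ larger than some $n_0$,
$$v_n<\mathbb Ev_{J_n}\le\max_{k\le n}v_k .$$
So the sequence $v$ sets no new record after $n_0$. Therefore $L:=\sup_n|h_n|$ is finite.

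### Step 2. A renewal equation

Extend $g$ to $[0,\infty)$ by linear interpolation. It vanishes on $[0,1]$, and it is $L$-Lipschitz by Step 1.

By (2) and (3), the sequence $g_n-b\,\mathbb Eg_{I_n}$ has increments $O(1/n)$, so it is $O(\log n)$. For $n=\lfloor x\rfloor>s$, the binomial variance gives $\mathbb E|I_n-xV|=O(\sqrt x)$. Since $g$ is Lipschitz,
$$g(x)-b\,\mathbb Eg(xV)=O(\sqrt x)\qquad(x\ge1).\tag{4}$$

Put $H(t)=e^{-t}g(e^t)$ for $t\in\mathbb R$. Then $H$ vanishes on $(-\infty,0]$, and $|H|\le L$. Also $H$ is $2L$-Lipschitz, because $H'(t)=g'(e^t)-H(t)$ outside a discrete set. Dividing (4) by $x=e^t$ and using the definition of $Z$, we get
$$r(t):=H(t)-\mathbb EH(t-X)=O(e^{-t/2})\qquad(t\ge0).\tag{5}$$
It remains to show that $H(t)$ converges as $t\to\infty$.

### Step 3. Convergence

For any bounded continuous $\varphi$ vanishing on $(-\infty,0]$, Fubini's theorem gives
$$\int_0^T\big(\varphi(t)-\mathbb E\varphi(t-X)\big)\,dt=\mathbb E\int_0^X\varphi(T-y)\,dy.\tag{6}$$
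We apply this first to $H^2$ and then to $H$.

Expanding the square gives
$$\mathbb E\big[(H(t)-H(t-X))^2\big]=2H(t)r(t)-\big(H(t)^2-\mathbb E[H(t-X)^2]\big).$$
By (6) with $\varphi=H^2$, the last bracket has a nonnegative integral over every $[0,T]$. Hence
$$\mathbb E\int_0^\infty\big(H(t)-H(t-X)\big)^2dt\le2L\int_0^\infty|r(t)|\,dt<\infty.$$
A square-integrable Lipschitz function $f$ tends to zero at infinity, since $|f(t)|\ge\varepsilon$ forces $|f|\ge\varepsilon/2$ on an interval of fixed length around $t$. So $X$ lies almost surely in the set
$$G=\{y\in\mathbb R:\ H(t)-H(t-y)\to0\text{ as }t\to\infty\}.$$
This set is an additive group, and it is closed because $H$ is Lipschitz. Every proper closed subgroup of $\mathbb R$ has the form $d\mathbb Z$. Since $X$ is non-lattice, $G=\mathbb R$.

Now take $\varphi=H$ in (6). By dominated convergence, using $\mathbb EX=\mu<\infty$,
$$\int_0^Tr(t)\,dt-\mu H(T)=\mathbb E\int_0^X\big(H(T-y)-H(T)\big)\,dy\longrightarrow0 .$$
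Thus $g_n/n=H(\log n)\to\mu^{-1}\int_0^\infty r(t)\,dt$. This proves Theorem 1, with
$$c_p=\frac1\mu\Big(\int_0^\infty r(t)\,dt-1\Big).\qquad\blacksquare$$

## 3. Complements

Nothing in this section is needed for Theorem 1. It recovers the companion results of [2] and [8].

### 3.1 The lattice case

Suppose that $d>0$ is maximal with $X\in d\mathbb Z$ almost surely. The proof above is unchanged up to the identification of $G$. The subgroup $G\cap d\mathbb Z$ contains $X$ almost surely, so it equals $d\mathbb Z$ by maximality.

Note that $r=0$ on $(-\infty,0]$. In place of (6), telescoping and dominated convergence give
$$\sum_{k\ge0}r(T-kd)=\mathbb E\sum_{0\le k<X/d}H(T-kd)=\frac\mu d\,H(T)+o(1).$$
By (5), extending the left-hand sum to all $k\in\mathbb Z$ changes it by $O(e^{-T/2})$. Therefore
$$\mathbb EP_n=\frac1\mu n\log n+n\,\varpi(\log n)+o(n),\qquad \varpi(t)=\frac1\mu\Big(d\sum_{k\in\mathbb Z}r(t+kd)-1\Big).$$
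The series converges locally uniformly, so $\varpi$ is continuous and $d$-periodic. This is the remaining case of [2, Theorem 3.1].

### 3.2 The mean Wiener index

The Wiener index $W_n$ is the sum of the distances between all unordered pairs of balls.

**Theorem 2.** *We have*
$$\mathbb EW_n=n\,\mathbb EP_n-\frac\rho{1-\rho}\,n^2+O(n\log n).$$
*In particular, if $X$ is non-lattice, then*
$$\mathbb EW_n=\frac1\mu n^2\log n+c_wn^2+o(n^2),\qquad c_w=c_p-\frac\rho{1-\rho}.$$

This contains [8, Theorem 1.4] and identifies its constant in terms of $c_p$. The error term $o(n)$ in the arXiv statement of that theorem is a misprint for $o(n^2)$, which is what is proved and used there. For binary search trees, $\mathbb EW_n$ has a term of order $n\log n$ [9].

*Proof.* The edge above $u$ separates $N_u(n-N_u)$ pairs of balls. This gives the classical edge formula
$$W_n=nP_n-Q_n,\qquad Q_n=\sum_{u\ne\varnothing}N_u^2 .$$
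Write $|u|$ for the depth of $u$, and $ui$ for its $i$-th child. Let
$$y_k=\mathbb E\sum_{|u|=k}N_u\le n,\qquad z_k=\mathbb E\sum_{|u|=k}N_u^2\le ny_k.$$
By Step 1, $\sum_k y_k=n+a_n=O(n\log n)$.

Given $N_u=j$, the mean of $\sum_iN_{ui}^2$ is $b\,\mathbb EI_j^2$ if $j>s$, and $0$ otherwise. In both cases it is $\rho j^2+O(j)$, uniformly in $j\ge0$. Hence
$$z_{k+1}=\rho z_k+O(y_k).$$
Iterating from $z_0=n^2$ gives $z_\ell=\rho^\ell n^2+O(n)$. Summing the same relation over $k\ge\ell$ then gives
$$\sum_{k\ge\ell}z_k=\frac{\rho^\ell}{1-\rho}\,n^2+O(n\log n).\tag{7}$$
For $\ell=1$ the left side is $\mathbb EQ_n$. $\blacksquare$

### 3.3 The joint limit law

In [8] the limit laws are deduced from the two mean expansions by the contraction method. They also follow directly from (7). For related representations of such limits in particular tree models, see [5, 7].

Let $M_u$ be the product of the split probabilities along the path from the root to $u$. For a probability vector $v$, put
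$$A(v)=1+\frac1\mu\sum_iv_i\log v_i,\qquad B(v)=\frac{\sum_iv_i^2-\rho}{1-\rho}.$$
The variables $A(\mathcal V)$ and $B(\mathcal V)$ are bounded and centred, and $\mathbb E\sum_{|u|=k}M_u^2=\rho^k$. So the orthogonal series
$$P=\sum_uM_u\,A(\mathcal V^u),\qquad Q=\sum_uM_u^2\,B(\mathcal V^u)$$
converge in $L^2$.

**Theorem 3.** *Let $X$ be non-lattice, and use the same split vectors for all $n$. Then*
$$\Big(\frac{W_n-\mathbb EW_n}{n^2},\ \frac{P_n-\mathbb EP_n}{n}\Big)\longrightarrow(P-Q,\ P)\quad\text{in }L^2 .$$
*In particular, $n^{-2}\operatorname{Var}P_n\to\mathbb E[A(\mathcal V)^2]/(1-\rho)$ and $n^{-4}\operatorname{Var}W_n\to\operatorname{Var}(P-Q)$.*

*Proof.* Put $q_n=\mathbb EQ_n$ and
$$\xi_u=\sum_i\big(N_{ui}+a_{N_{ui}}\big)-a_{N_u},\qquad \eta_u=\sum_i\big(N_{ui}^2+q_{N_{ui}}\big)-q_{N_u}.$$
Almost surely only finitely many $N_u$ are nonzero. So the sums telescope:
$$\sum_u\xi_u=P_n-a_n,\qquad \sum_u\eta_u=Q_n-q_n.$$
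When the splits are revealed in breadth-first order, both families are martingale differences, by the root recurrences for $a$ and $q$.

The estimates $a_k=\mu^{-1}k\log k+O(k)$ and $q_k=O(k^2)$ give $\xi_u=O(N_u)$ and $\eta_u=O(N_u^2)=O(nN_u)$. By orthogonality and (7), the parts of $\sum\xi_u/n$ and $\sum\eta_u/n^2$ with $|u|\ge\ell$ have second moments $O(\rho^\ell)+o(1)$.

For each fixed $u$, the law of large numbers gives $N_u/n\to M_u$ in probability. Theorem 1 and (7) then give
$$\xi_u/n\to M_uA(\mathcal V^u),\qquad \eta_u/n^2\to M_u^2B(\mathcal V^u)$$
in probability. These variables are uniformly bounded, so they also converge in $L^2$. Let $n\to\infty$ and then $\ell\to\infty$, and recall that $W_n=nP_n-Q_n$. $\blacksquare$

Splitting the two series at the root gives
$$(P,Q)=\sum_i\big(V_iP^{(i)},\,V_i^2Q^{(i)}\big)+\big(A(\mathcal V),B(\mathcal V)\big),$$
where the $(P^{(i)},Q^{(i)})$ are independent copies of $(P,Q)$, independent of $\mathcal V$. In the coordinates $(P-Q,P)$ this is the fixed-point equation of [8, Theorem 1.5], because $1+c_p-c_w=1/(1-\rho)$. Its centred square-integrable solution is unique in law. Indeed, iterating it $\ell$ times produces the partial sums of our series plus a remainder with second moment $O(\rho^\ell)$.

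The exponential-moment and tail statements in [8, Corollary 1.2] are obtained there by inserting the expansion of Theorem 1 into [10, Theorem 5.1]. That deduction is unchanged.
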